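\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\AUX}{\mathit{AUX}}

\title{Multiple-Choice Matroid Secretary:\\ Exponentially Small Loss on Every Matroid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a polynomial-time algorithm for the Multiple-Choice Matroid Secretary Problem that keeps a union of $J$ independent sets and recovers a $1-\ee^{-\Omega(J)}$ fraction of the optimal weight on every matroid. This is optimal up to the constant in the exponent. Exponentially small loss was previously known only for special classes of matroids (Ortiz-Angel and Soto, 2026).
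\end{abstract}

\section{Introduction}

Irrevocable decisions are much less costly when one may hold a few alternatives in reserve. The Secretary Problem is the standard example. Candidates appear in a uniformly random order, and each must be kept or dismissed on the spot. With one choice, the optimal probability of keeping the best candidate tends to $1/\ee$ as the number of candidates grows~\cite{Dynkin}. Gilbert and Mosteller~\cite{GM} allowed $J$ choices, of which only the best counts (see also Chan, Chen, and Jiang~\cite{CCJ}). The optimal probability rises to about $0.591$ for two choices and $0.732$ for three, and it approaches $1$ exponentially fast.

In the Matroid Secretary Problem of Babaioff, Immorlica, and Kleinberg~\cite{BIK}, the candidates are the weighted elements of a matroid, and the kept elements must be independent. Their conjecture that a constant fraction of the optimal weight can always be secured was recently proved by Singla~\cite{Singla}. The optimal fraction $1/\ee$ was then obtained for linear matroids by Abdi et al.~\cite{ABHM} and B\'erczi et al.~\cite{BDLSV}, and for all matroids by Huang~\cite{Huang}. See~\cite{Merged} for a unified treatment.

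Ortiz-Angel and Soto~\cite{OS} combined the two models into the \emph{Multiple-Choice Matroid Secretary Problem}. The $n$ elements of a matroid arrive in a uniformly random order. The algorithm knows $n$ and may test the independence of sets of arrived elements. On seeing an element and its weight, it must either discard the element for good or add it to a set $\AUX$, which must remain a union of $J$ independent sets. At the end it outputs the heaviest independent subset of $\AUX$. We say that an algorithm has \emph{loss} $\varepsilon$ if its expected output weight is always at least $1-\varepsilon$ times the weight of the offline optimum. It has \emph{per-element loss} $\varepsilon$ if it outputs each element of the optimum with probability at least $1-\varepsilon$, which is a stronger requirement.

For transversal matroids, Ortiz-Angel and Soto matched the optimal probability of Gilbert and Mosteller. They also obtained per-element loss $O(\ee^{-J/\ee})$ for laminar matroids and $O(\ee^{-J/(k\ee)})$ for $k$-column-sparse matroids. Each of these results uses the structure of its class. Earlier, Ezra, Feldman, and Nehama~\cite{EFN} studied such overbooking for uniform matroids, and showed that a loss of about $\ee^{-J}$ is unavoidable. Gujjar et al.~\cite{GHKQ} also select a union of several independent sets, but they compete with the best such union, which is a different benchmark. For general matroids, we know of no earlier guarantee beyond the $1/\ee$ inherited from $J=1$. This leaves open whether extra choices help exponentially on every matroid.

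This paper shows that they do. Our algorithm has loss at most $100\,\ee^{-J/180}$ on every matroid, so the optimal loss is $\ee^{-\Theta(J)}$, with no dependence on $n$ or the rank. For the per-element loss we prove the weaker bound $6\,\ee^{-\sqrt J/3}$.

Our starting point is the greedy algorithm of Huang, Parsaeian, and Zhu~\cite{HPZ} for laminar matroids. It considers an element only if the element qualifies, that is, belongs to the optimum of the elements seen so far. Their analysis shows that qualified elements arrive in a set at a rate governed by its rank, on a \emph{logarithmic} time scale (see also~\cite{BLSV}). After an initial sample of length $\varepsilon$, one should therefore need only $O(\log(1/\varepsilon))$ choices per unit of rank. They finish with a union bound over the chain of laminar sets that contain a given element. A general matroid has no such chain. We instead track the largest overload over all sets at once, and show that it has an exponential tail.

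\section{Preliminaries}

Let $\mathcal M=(E,\mathcal I)$ be a matroid with rank function $r$. Weights are positive, and we break ties by a fixed order. We write $S+e$ and $S-e$ for adding and removing an element, and $S_{>e}$ for the set of elements of $S$ that are heavier than $e$. A set $S$ \emph{spans} $e$ if $r(S+e)=r(S)$. A \emph{prefix} is a set that consists of the $k$ heaviest elements of $E$, for some $k$. Let $\OPT(S)$ be the heaviest independent subset of $S$, and let $\OPT=\OPT(E)$. We use two classical facts.

\begin{lemma}[see Schrijver~\cite{Schrijver}, Chapter 40]\label{lem:greedy}
An element $e\in S$ lies in $\OPT(S)$ if and only if $S_{>e}$ does not span $e$. In particular, $\OPT(T)\cap S\subseteq\OPT(S)$ for $S\subseteq T$, and $|\OPT\cap H|=r(H)$ for every prefix $H$.
\end{lemma}

\begin{lemma}[Edmonds~\cite{Edmonds}]\label{lem:edmonds}
A set $S$ is a union of $K$ independent sets if and only if $|U|\le K\,r(U)$ for all $U\subseteq S$.
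\end{lemma}

\begin{definition}
Fix a positive integer $K$. The \emph{excess} of a vector $x\in\mathbb R_{\ge0}^E$ is
\[
  \delta(x)=\max_{U\subseteq E}\big(x(U)-K\,r(U)\big),
  \qquad\text{where } x(U)=\sum_{e\in U}x_e .
\]
\end{definition}

Inside $\delta$, sets and elements stand for their indicator vectors, and $+$ is vector addition. By Lemma~\ref{lem:edmonds}, a set $S$ is a union of $K$ independent sets exactly when $\delta(S)=0$. The following properties are standard in polymatroid theory, and we prove them for completeness.

\begin{lemma}\label{lem:excess}
Let $x,y,z\in\mathbb R_{\ge0}^E$ and $e\in E$.
\begin{enumerate}
\item[(a)] $\delta$ is nonnegative, nondecreasing, and convex, and $\delta(x+z)\le\delta(x)+z(E)$.
\item[(b)] If $x\le y$, then $\delta(x+z)-\delta(x)\le\delta(y+z)-\delta(y)$.
\item[(c)] If $\lambda\ge0$ and $\delta(x+2\lambda e)-\delta(x)\le\lambda$, then $\delta(x+\lambda e)=\delta(x)$.
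\item[(d)] Among the sets attaining $\delta(x)$, there is one, $U(x)$, that contains all the others. If $x$ is integral, then $\delta(x+e)-\delta(x)$ equals $1$ for $e\in U(x)$ and $0$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate from the definition. For (b), let $U$ attain $\delta(x+z)$ and let $U'$ attain $\delta(y)$. Since $x\le y$,
\[
  (y+z)(U\cup U')+x(U\cap U')\ \ge\ (x+z)(U)+y(U').
\]
Together with $r(U\cup U')+r(U\cap U')\le r(U)+r(U')$, this gives $\delta(y+z)+\delta(x)\ge\delta(x+z)+\delta(y)$.

Let $\alpha$ and $\beta$ be the maxima of $x(U)-K\,r(U)$ over the sets that avoid $e$ and the sets that contain $e$, respectively, and let $\sigma=\max\{0,\alpha-\beta\}$. Then $\delta(x+\lambda e)-\delta(x)=\max\{0,\lambda-\sigma\}$ for all $\lambda\ge0$. The hypothesis of (c) forces $\sigma\ge\lambda$, which proves (c).

Finally, $U\mapsto x(U)-K\,r(U)$ is supermodular, so its maximizers are closed under union. Hence $U(x)$ exists, and $e\in U(x)$ if and only if $\sigma=0$. For integral $x$ the number $\sigma$ is an integer, and (d) follows.
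\end{proof}

\section{Layered Greedy Algorithm}

We work in continuous time, where the elements have independent uniform arrival times in $[0,1]$. The algorithm simulates this by drawing $n$ such times and assigning them to the arrivals in increasing order. We assume $J\ge72$, since our bound is vacuous otherwise, and set
\[
  d=\lfloor J/72\rfloor,\qquad K=8d,\qquad N=\lceil d/2\rceil,\qquad t_i=1.1^{\,i-9N}\quad(0\le i\le 9N).
\]
All arrivals up to time $t_0$ are rejected. The remaining time is divided into the \emph{windows} $(t_{i-1},t_i]$. The set $\AUX$ is the union of nine \emph{pools}, each of which will have excess zero. Elements selected in window $i$ go to pool $i\bmod 9$.

For a window $(t,1.1t]$, we use the following notation.
\begin{itemize}
\item $W$ is the set of elements that arrive in the window.
\item $V$ is the \emph{mirror set}, the elements that arrive in $(0.5t,0.6t]$.
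\item $R$ is the \emph{reference set}, the elements that arrive in $(0.6t,t]$, and $I=\OPT(R)$.
\item An element $e$ \emph{qualifies} if $R_{>e}$ does not span $e$. Thus $I$ is the set of qualified elements of $R$, and every element of $\OPT$ qualifies.
\item $A$ is the content of the window's pool at time $t$. Since $1.1^8>2$, the previous window of this pool ended before time $0.5t$.
\item Every element $e$ has a \emph{tolerance} $\theta_e$, uniform in $\{0,1,\dots,2d-1\}$. Tolerances are independent across elements and windows.
\end{itemize}

We next define a choice rule, which picks a subset $C(X)$ of any set $X\subseteq V\cup W$. Let $X_1$ be the set of qualified elements of $X$. For $j=1,\dots,d$ and every element $e$, let
\begin{align*}
  x_{j,e}&=A+4d\,(I\cup X_j)_{>e}, &
  c_j(e)&=\delta(x_{j,e}+4d\,e)-\delta(x_{j,e}),\\
  X_{j+1}&=\{f\in X_1: c_j(f)>\theta_f\}, &
  C(X)&=X_1\setminus X_{d+1}.
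\end{align*}
In words, an element asks for $4d$ units of room, after the pool and after every heavier element of $I\cup X_j$ has taken as much. The number $c_j(e)$ is its shortfall. The elements of $X_j$ that tolerate their shortfall form the \emph{layer} $X_j\setminus X_{j+1}$ and leave, and the others try again with fewer competitors.

The set $C(X)$ may lose an element when $X$ grows, so it cannot be followed online directly. We enforce irrevocability with the reversible updates of Singla~\cite{Singla}. The \emph{processing time} of an element is its arrival time if it lies in $W$, and its arrival time plus $0.5t$ if it lies in $V$. Below, $\triangle$ denotes symmetric difference.

\begin{algorithm}[ht]
\caption{Layered Greedy, in the window $(t,1.1t]$}\label{alg:main}
$X\gets V$ and $F\gets\varnothing$\;
\For{each $e\in V\cup W$, at its processing time}{
  $X'\gets X\,\triangle\,\{e\}$\;
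  \If{$C(X')\cap F=C(X)\cap F$}{
    $X\gets X'$\;
    \lIf{$e\in C(X)$}{select $e$}
  }
  $F\gets F+e$\;
}
\end{algorithm}

A mirror element is never selected here, because its step can only delete it from $X$. The algorithm runs in time polynomial in $n$ and $J$. Indeed, $\delta(x)$ is attained within the support of $x$, and it can be computed by submodular minimization~\cite[Chapter 45]{Schrijver} with queries on arrived elements only.

Let us compare Algorithm~\ref{alg:main} with its predecessors. Ma, Tang, and Wang~\cite{MTW} test each arrival against one fixed sample, whereas Huang, Parsaeian, and Zhu~\cite{HPZ} test it against all earlier arrivals. We follow the latter in refreshing the comparison as time passes, since a fixed sample of length $\varepsilon$ would let about $1/\varepsilon$ elements qualify per unit of rank. We refresh once per window, from recent arrivals only, so that the pool and the reference set come from disjoint time intervals.

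Singla applies his updates to the greedy basis, and loses a constant fraction of the optimum. The layers are what make a refused update exponentially unlikely. Measuring room by inserting parallel copies into a matroid union resembles the occupancy function of Alon et al.~\cite{Alon}. Our control of the pool against every fixed test set is in the spirit of the dimension invariant for linear matroids~\cite{ABHM,BDLSV}, but it needs no representation.

\section{Competitive Analysis}

\begin{theorem}\label{thm:main}
On every matroid, Layered Greedy keeps $\AUX$ a union of $J$ independent sets and has loss at most $100\,\ee^{-J/180}$.
\end{theorem}

\begin{proof}
The output weighs at least as much as $\OPT\cap\AUX$, and the weight function is a nonnegative combination of indicators of prefixes. By Lemma~\ref{lem:greedy}, the bound on the loss follows if every prefix $H$ satisfies
\begin{equation}\label{eq:goal}
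  \E\,\big|(\OPT\setminus\AUX)\cap H\big|\ \le\ 100\,\ee^{-J/180}\;r(H).
\end{equation}

We first study one window $(t,1.1t]$ in the following \emph{window setting}. The set $A$ is fixed and $\delta(A)=0$. The elements of a fixed set $E'\subseteq E\setminus A$ arrive independently and uniformly in some set of times that contains $(0.5t,1.1t]$, and no other element arrives in that interval. Each element of $E'$ is then equally likely to lie in $V$ and in $W$, and four times as likely to lie in $R$.

We begin with the deterministic properties of the choice rule. Let
\[
  I^*=\{e\in I: c_d(e)\le\theta_e\}
\]
be the set of reference elements that pass the same test as the chosen elements.

\begin{lemma}\label{lem:layers}
Let $X\subseteq V\cup W$.
\begin{enumerate}
\item[(a)] $X_1\supseteq X_2\supseteq\dots\supseteq X_{d+1}$.
\item[(b)] If $X^-\subseteq X$, then the sets and shortfalls computed from $X^-$ satisfy $X_j^-\subseteq X_j$ and $c_j^-(e)\le c_j(e)$.
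\item[(c)] $c_j(e)$ is determined by $R_{>e}$, $X_{>e}$, and the tolerances of elements heavier than $e$.
\item[(d)] $\delta\big(A+C(X)+d\,I^*\big)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:layers}]
By Lemma~\ref{lem:excess}(b), shrinking $X_j$ cannot increase any $c_j(e)$. Parts (a) and (b) follow by induction on $j$, starting from $X_2\subseteq X_1$ and $X_1^-\subseteq X_1$. Part (c) follows by induction on $j$ too, since qualification depends only on heavier reference elements.

For (d), let $L_j=X_j\setminus X_{j+1}$. Starting from $A$, add the vectors $2d\,e$ for $e\in L_j$ in decreasing order of weight. When $e$ is reached, the current vector is at most $x_{j,e}$, and $c_j(e)\le\theta_e<2d$. By Lemma~\ref{lem:excess}(b) and (c), the excess does not increase. Hence $\delta(A+2d\,L_j)=0$. The same argument gives $\delta(A+2d\,I^*)=0$. Since $C(X)$ is the disjoint union of $L_1,\dots,L_d$,
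\[
  A+C(X)+d\,I^*=\frac12\,(A+2d\,I^*)+\sum_{j=1}^d\frac1{2d}\,(A+2d\,L_j).
\]
This is a convex combination of vectors of excess zero.
\end{proof}

The next lemma reduces the online process to the choice rule applied to $V$. It is the snapshot argument of Singla~\cite{Singla}. It holds for any rule $C(X)\subseteq X$ that depends only on $X$, $A$, $R$, and the tolerances.

\begin{lemma}\label{lem:reverse}
Let $X^{\mathrm{end}}$ be the final value of $X$ in Algorithm~\ref{alg:main}.
\begin{enumerate}
\item[(a)] All elements selected in the window lie in $C(X^{\mathrm{end}})$, and $(R,X^{\mathrm{end}},\theta)$ has the same distribution as $(R,V,\theta)$.
\item[(b)] For every element $p$,
\[
  \Pr[\,p\in W\text{ and $p$ is not selected}\,]\ \le\ \Pr[\,p\in V\text{ and }C(V)\ne C(V-p)+p\,].
\]
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:reverse}]
A selected element lies in $C(X)\cap F$ after its own step, and no later update removes an element from $C(X)\cap F$. This proves the first claim.

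Condition on $R$, the tolerances, the set $D=V\cup W$, and the processing times. An element with processing time $s$ arrived at $s$ or at $s-0.5t$, each with probability $1/2$ and independently of the others. So $V$ is a uniformly random subset of $D$. The conditioning also fixes $e$ and $F$ in every step. The test is symmetric in $X$ and $X'$, so each step acts on the subsets of $D$ as an involution. Therefore $X$ is a uniformly random subset of $D$ before and after every step, which proves (a).

For (b), suppose that $p\in D$, and let $Y$ be the value of $X$ just before $p$ is processed. Then $p\in W$ if and only if $p\notin Y$. If $p\notin Y$ and $C(Y+p)=C(Y)+p$, then the test succeeds and $p$ is selected. Since $Y$ and $V$ are both uniform, the event that $p\notin Y$ and $C(Y+p)\ne C(Y)+p$ has the same probability as the event on the right-hand side of (b).
\end{proof}

Lemmas~\ref{lem:layers}(d) and~\ref{lem:reverse}(a) show, by induction over the windows, that every pool always has excess zero. Thus $\AUX$ is a union of $9K=72d\le J$ independent sets.

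In the next three lemmas we take $X=V$. The first is the form in which we use the counting of qualified elements from~\cite{HPZ}. Its proof is that of Karger's sampling lemma~\cite{Karger}.

\begin{lemma}\label{lem:count}
For each element $e$, let $Y_e\ge0$ be determined by $R_{>e}$, $X_{>e}$, and the tolerances. Then
\[
  \E\sum_{e\in X}Y_e=\frac14\,\E\sum_{e\in R}Y_e
  \qquad\text{and}\qquad
  \E\sum_{e\in X_1}Y_e=\frac14\,\E\sum_{e\in I}Y_e .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
The arrival time of $e$ is independent of $Y_e$, and $\Pr[e\in R]=4\Pr[e\in X]$. This gives the first identity. For the second, multiply $Y_e$ by the indicator that $e$ qualifies.
\end{proof}

In particular, a set $U$ contains at most $r(U)/4$ qualified elements of $X$ in expectation. We now bound the loss in one window in terms of the room that the pool leaves for the reference optimum.

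\begin{lemma}\label{lem:loss}
Let $H$ be a prefix and let $\Delta=\E\,\delta\big(A+4d\,(I\cap H)\big)$. The expected number of elements of $\OPT\cap H\cap W$ that are not selected is at most
\[
  (d+1)\,2^{-d-2}\,r(H)+\frac{\Delta}{2d}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:loss}]
We first show that few elements reach the late rounds. Let $n_j=\E|X_j\cap H|$. By Lemma~\ref{lem:count}, $n_1\le r(H)/4$. The tolerance $\theta_e$ is independent of the pair formed by $c_j(e)$ and the indicator of $e\in X_1$. Moreover, $\Pr[\theta_e<c]\le c/(2d)$ for every integer $c\ge0$. Lemma~\ref{lem:count} therefore gives
\[
  n_{j+1}\ \le\ \frac1{2d}\,\E\sum_{e\in X_1\cap H}c_j(e)\ =\ \frac1{8d}\,\E\sum_{e\in I\cap H}c_j(e).
\]
Shortfalls are nonnegative, and because $H$ is a prefix they telescope:
\[
  \sum_{e\in(I\cup X_j)\cap H}c_j(e)
  =\delta\big(A+4d\,((I\cup X_j)\cap H)\big)
  \le\delta\big(A+4d\,(I\cap H)\big)+4d\,|X_j\cap H|.
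\]
Hence $n_{j+1}\le n_j/2+\Delta/(8d)$, and by induction
\begin{equation}\label{eq:decay}
  n_j\ \le\ 2^{-j-1}\,r(H)+\frac{\Delta}{4d}\qquad(1\le j\le d+1).
\end{equation}

We next show that the effect of a single element fades from round to round. Fix $p\in\OPT$, let $X^-=X-p$, and put
\[
  u_j=\E\,|X_j\setminus X_j^-|,\qquad v_j=\Pr[p\in X_j].
\]
Then $u_1=v_1$. An element $e\ne p$ lies in $X_{j+1}\setminus X_{j+1}^-$ exactly when $e\in X_1$ and $c_j^-(e)\le\theta_e<c_j(e)$. Averaging over $\theta_e$ and applying Lemma~\ref{lem:count} as before,
\[
  u_{j+1}\ \le\ v_{j+1}+\frac1{8d}\,\E\sum_{e\in I}\big(c_j(e)-c_j^-(e)\big).
\]
By Lemma~\ref{lem:layers}(b), we have $X_j^-\subseteq X_j$ and $c_j(e)\ge c_j^-(e)\ge0$ for all $e$. Telescoping again,
\begin{align*}
  \sum_{e\in I}\big(c_j(e)-c_j^-(e)\big)
  &\le\sum_{e\in I\cup X_j}c_j(e)-\sum_{e\in I\cup X_j^-}c_j^-(e)\\
  &=\delta\big(A+4d\,(I\cup X_j)\big)-\delta\big(A+4d\,(I\cup X_j^-)\big)
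  \ \le\ 4d\,|X_j\setminus X_j^-|.
\end{align*}
Thus $u_{j+1}\le v_{j+1}+u_j/2$, and so $u_{d+1}\le\sum_{j=1}^{d+1}2^{\,j-d-1}v_j$.

The element $p$ always qualifies. Hence, if $p\in X$ and $X_{d+1}=X_{d+1}^-$, then $C(X)=C(X-p)+p$. By Lemma~\ref{lem:reverse}(b), the probability that $p$ lies in $W$ and is not selected is at most $u_{d+1}$. Summing over $p\in\OPT\cap H$ bounds the expectation in the lemma by $\sum_{j=1}^{d+1}2^{\,j-d-1}n_j$. The claim now follows from~\eqref{eq:decay}.
\end{proof}

It remains to control $\Delta$. The following lemma takes the place of the union bound over laminar sets. It says that the excess at multiplicity $s$ grows only in proportion to the part of a test set that has already run out of room.

\begin{lemma}\label{lem:growth}
Let $B$ be a fixed independent set, and let $g(s)=\E\,\delta\big(A+C(X)+sB\big)$. For every integer $s$ with $0\le s<K$,
\[
  3\,g(s)\ \le\ \delta(A+sB)+2\,g(s+1).
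\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:growth}]
Let $y=A+C(X)+sB$ and $y_e=A+C(X)_{>e}+sB$. Call an element $e$ a \emph{hit} if it qualifies, $c_d(e)\le\theta_e$, and $\delta(y_e+e)>\delta(y_e)$. This event is determined by $R_{>e}$, $X_{>e}$, and the tolerances. Add the elements of $C(X)$ to $A+sB$ in decreasing order of weight. By Lemma~\ref{lem:excess}(d), the excess grows by exactly the number of hits in $X$. Lemma~\ref{lem:count} then gives
\begin{equation}\label{eq:hits}
  g(s)-\delta(A+sB)=\frac14\,\E\big[\text{number of hits in }R\big].
\end{equation}

Let $U=U(y)$. A hit $e\in R$ belongs to $I^*$. Since $y_e\le y$, it also satisfies $\delta(y+e)>\delta(y)$ by Lemma~\ref{lem:excess}(b), and so $e\in U$. Lemma~\ref{lem:layers}(d) and the inequality $\delta(y)\ge0$ give, respectively, the two inequalities in
\[
  |(A\cup C(X))\cap U|+d\,|I^*\cap U|\ \le\ K\,r(U)\ \le\ |(A\cup C(X))\cap U|+s\,|B\cap U|.
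\]
Therefore $R$ contains at most $(s/d)\,|B\cap U|\le8\,|B\cap U|$ hits. Evaluating $y+B$ on the set $U$ shows that $|B\cap U|\le\delta(y+B)-\delta(y)$. Substituting into~\eqref{eq:hits}, we get
\[
  g(s)-\delta(A+sB)\le2\,\big(g(s+1)-g(s)\big). \qedhere
\]
\end{proof}

\medskip

We can now combine the windows. Fix a window $(t,1.1t]$, and suppose that $k$ earlier windows used the same pool. Condition on the reference set $R$ of the fixed window. Then $B=I\cap H$ is a fixed independent set with $|B|\le r(H)$. For $0\le\ell\le k$, let $A_\ell$ be the content of the pool after $\ell$ of its windows, and let $f_\ell(s)=\E[\delta(A_\ell+sB)\mid R]$. We claim that
\begin{equation}\label{eq:tail}
  f_\ell(s)\ \le\ 2^{\ell}\,K\,|B|\,(5/4)^{\,s-K}\qquad(s=0,1,\dots,K).
\end{equation}
For $\ell=0$ the left-hand side is zero, because $A_0=\varnothing$ and $B$ is independent.

Suppose that~\eqref{eq:tail} holds for some $\ell<k$, and let $(t',1.1t']$ be the next window of the pool. Condition further on the arrivals up to time $0.5t'$ and on the tolerances of the pool's earlier windows. This fixes $A_\ell$. The remaining elements outside $R$ arrive independently and uniformly in $(0.5t',1]\setminus(0.6t,t]$, and this set contains $(0.5t',1.1t']$. So we are in the window setting. Let $\bar g(s)$ be the quantity $g(s)$ of Lemma~\ref{lem:growth} for that window, averaged over the further conditioning. Then
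\[
  f_{\ell+1}(s)\le\bar g(s)\quad(s\le K),\qquad
  \bar g(K)\le K|B|,\qquad
  3\,\bar g(s)\le f_\ell(s)+2\,\bar g(s+1)\quad(s<K).
\]
The first inequality is Lemma~\ref{lem:reverse}(a). The second follows from Lemmas~\ref{lem:layers}(d) and~\ref{lem:excess}(a), and the third is Lemma~\ref{lem:growth}.

Write $a=2^\ell K|B|$. We show that $\bar g(s)\le2a\,(5/4)^{s-K}$ by downward induction on $s$. This holds for $s=K$. If it holds for $s+1$, then
\[
  3\,\bar g(s)\ \le\ a\,(5/4)^{s-K}\,\big(1+4\cdot\tfrac54\big)\ =\ 6a\,(5/4)^{s-K}.
\]
This proves~\eqref{eq:tail}. Taking $\ell=k$ and $s=4d$, and averaging over $R$, we obtain
\begin{equation}\label{eq:room}
  \E\,\delta\big(A_k+4d\,(I\cap H)\big)\ \le\ 8d\cdot2^k\,(4/5)^{4d}\,r(H).
\end{equation}

Now condition instead on the arrivals up to time $0.5t$ and on the tolerances of the pool's earlier windows. The fixed window is then in the window setting with $A=A_k$, so Lemma~\ref{lem:loss} applies. The average of $\Delta$ over this conditioning is the left-hand side of~\eqref{eq:room}. The expected number of elements of $\OPT\cap H$ that arrive in the window and are rejected is therefore at most
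\[
  \Big((d+1)\,2^{-d-2}+4\cdot2^k\,(4/5)^{4d}\Big)\,r(H).
\]
Each of the nine pools has one window for each $k=0,\dots,N-1$, and an element arrives before the first window with probability $t_0$. Hence
\[
  \E\,\big|(\OPT\setminus\AUX)\cap H\big|
  \ \le\ \Big(t_0+9N(d+1)\,2^{-d-2}+36\cdot2^N(4/5)^{4d}\Big)\,r(H).
\]

We bound the three terms using $d/2\le N\le(d+1)/2$.
\begin{itemize}
\item Since $1.1^9>9/4$, the first is at most $(2/3)^d$.
\item Since $(d+1)^2(3/4)^d<8.8$ for all integers $d\ge1$ (the maximum is at $d=6$), the second is at most $10\,(2/3)^d$.
\item Since $\sqrt2\,(4/5)^4<2/3$ and $36\sqrt2<51$, the third is at most $51\,(2/3)^d$.
\end{itemize}
Finally, $d>J/72-1$ and $\ln(3/2)>72/180$, so $62\,(2/3)^d\le93\,\ee^{-J/180}$. This proves~\eqref{eq:goal}.
\end{proof}

The dependence on $J$ is optimal up to the constant in the exponent. The bound below is essentially that of Ezra, Feldman, and Nehama~\cite{EFN}. We include a proof, based on the usual Ramsey argument, that covers algorithms which use the numerical weights.

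\begin{theorem}\label{thm:lower}
No algorithm has loss smaller than $\ee^{-J}$ on all matroids of rank one.
\end{theorem}

\begin{proof}
Fix an algorithm, an integer $n\ge\ee^J$, and a small $\eta>0$. Take a rank-one matroid on $n$ elements without loops. We use distinct powers of $1/\eta$ as weights, assigned to the elements at random. For a sequence of $i\le n$ such weights, consider the probability that the algorithm selects the $i$-th arrival when the input starts with this sequence. By Ramsey's theorem, there is an infinite set of powers on which any two sequences with the same relative order give probabilities within $\eta$ of each other. Use $n$ weights from this set.

Let $a_i$ be the probability that the $i$-th arrival is selected, given that it is the heaviest so far. At most $J$ elements are selected, so $\sum_ia_i/i\le J$. Given that the $i$-th arrival is the heaviest of all, it is selected with probability at most $a_i+\eta$. With $\lambda=n\,\ee^{-J}$,
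\[
  \sum_{i=1}^n(1-a_i)\ \ge\ \sum_{i=1}^n\min\Big\{1,\frac\lambda i\Big\}-\lambda\sum_{i=1}^n\frac{a_i}i
  \ \ge\ \lambda-1+\lambda\ln\frac n\lambda-\lambda J\ =\ \lambda-1 .
\]
So the heaviest element is missed with probability at least $\ee^{-J}-1/n-\eta$, and in that case the output has at most an $\eta$ fraction of its weight. Let $n\to\infty$ and $\eta\to0$.
\end{proof}

If the windows do not share pools, a simpler choice rule protects each element of the optimum individually, at the price of a weaker rate.

\begin{theorem}\label{thm:element}
There is a polynomial-time algorithm with per-element loss at most $6\,\ee^{-\sqrt J/3}$ on every matroid.
\end{theorem}

\begin{proof}
The bound is vacuous for $J<16$. Otherwise, let $b=\lfloor\sqrt J/4\rfloor$ and $m=\lfloor4\sqrt J\rfloor$. Use $m$ consecutive windows of the form $(t,1.1t]$, the last of which ends at time $1$. In each of them, run Algorithm~\ref{alg:main} with the rule
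\[
  X_1=X,\qquad X_{j+1}=\{e\in X:(R\cup X_j)_{>e}\text{ spans }e\},\qquad C(X)=X\setminus X_{b+1}.
\]
As in Lemma~\ref{lem:layers}, the sets $X_j$ decrease in $j$ and are monotone in $X$. Each layer $X_j\setminus X_{j+1}$ is independent, because none of its elements is spanned by the heavier ones. By Lemma~\ref{lem:reverse}(a), $\AUX$ is a union of $mb\le J$ independent sets.

Fix $p\in\OPT$ and a window. Take $X=V$ and $X^-=X-p$, and let $u_j=\E|X_j\setminus X_j^-|$. Then $u_1=\Pr[p\in V]=\Pr[p\in W]$. Call $e$ \emph{displaced} if it is spanned by $(R\cup X_j)_{>e}$ but not by $(R\cup X_j^-)_{>e}$. Since $p$ is never spanned by heavier elements, $X_{j+1}\setminus X_{j+1}^-$ is the set of displaced elements of $X$.

The displaced elements of $R$ lie in $\OPT(R\cup X_j^-)\setminus\OPT(R\cup X_j)$. There are at most $|X_j\setminus X_j^-|$ of them, because $\OPT(R\cup X_j)$ is at least as large as $\OPT(R\cup X_j^-)$ and, by Lemma~\ref{lem:greedy}, gains no element outside $X_j\setminus X_j^-$. The first identity of Lemma~\ref{lem:count} now gives $u_{j+1}\le u_j/4$.

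If $p\in X$ and $X_{b+1}=X_{b+1}^-$, then $C(X)=C(X-p)+p$. By Lemma~\ref{lem:reverse}(b), the probability that $p$ arrives in the window and is rejected is at most $4^{-b}\Pr[p\in W]$. Summing over the windows,
\[
  \Pr[p\notin\AUX]\ \le\ 1.1^{-m}+4^{-b}\ \le\ (1.1+4)\,\ee^{-\sqrt J/3}.
\]
By Lemma~\ref{lem:greedy}, $p$ belongs to the output whenever it belongs to $\AUX$.
\end{proof}

\section{Conclusion}

Theorems~\ref{thm:main} and~\ref{thm:lower} show that $\Theta(\log(1/\varepsilon))$ choices are necessary and sufficient for loss $\varepsilon$ on general matroids, just as in rank one. The algorithm only compares weights, and inequality~\eqref{eq:goal} holds for all prefixes, so the guarantee applies to every weight function with the same order.

We have not determined the constant in the exponent. Our value $1/180$ is not optimized, and it is far from the value $1/\ee$ attained on laminar matroids~\cite{OS}. In particular, our bounds say nothing for small $J$, and we do not know whether rank one is exactly the worst case for each $J\ge2$.

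Two stronger forms of Theorem~\ref{thm:main} also remain open. One is a per-element loss of $\ee^{-\Omega(J)}$, where Theorem~\ref{thm:element} reaches only $\ee^{-\Omega(\sqrt J)}$. The other concerns the partition of $\AUX$ into independent sets. Our algorithms are union-based in the terminology of~\cite{OS}: they guarantee that a partition exists, but it may change over time. It would be interesting to obtain the same loss while assigning each selected element to one of the $J$ sets on arrival.

\end{document}
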